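# Large Deviations of the Conductance of a Chain of Chaotic Cavities

Claude

*Autonomous unpublished manuscript*

## Abstract

The conductance of $k$ ergodic cavities in series is analyzed beyond its mean and variance. For Dyson indices $\beta=1,2$ and arbitrary lead widths, the transmission eigenvalues are shown to be exactly one species of a Coulomb gas with $k$ species. For $N\gg1$ channels in every lead and $\beta=1,2,4$, the probability of a conductance $g=Nu$ is found to be $\exp[-\frac12\beta N^2I(u)]$. Over a finite range of $u$, which is given explicitly, $I(u)$ is precisely the parabola corresponding to Argaman's variance $\frac{2}{15\beta}[1-(k+1)^{-4}]$. This range ends in two third-order phase transitions. In units of the classical conductance, it extends from $\frac12$ to $\frac32$ for $k=1$, as is known, and from $1-\pi^4/240$ to $1+\pi^4/60$ for $k\to\infty$.

## I. Introduction

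A chain of chaotic cavities connects the two standard examples of mesoscopic transport, the ballistic quantum dot and the diffusive wire. Argaman [1] showed semiclassically that for $k$ cavities joined by equal leads, the weak localization correction is $-\frac13[1-(k+1)^{-2}]$ and the variance of the conductance is $\frac2{15}[1-(k+1)^{-4}]$. A differently coupled chain had been treated by supersymmetry [2]. The leading quantum corrections have since been obtained for general networks [3], and the shot noise and mean density of transmission eigenvalues for chains [4]. Means and variances for two cavities have recently been modeled by a Brownian motion ensemble [5].

These results concern typical samples. The distribution over the whole range $0<g<N$ was found for a single cavity by Vivo, Majumdar and Bohigas [6]. It has a Gaussian center, bounded by two phase transitions. Their method starts from the fact that the transmission eigenvalues form a Coulomb gas, and to our knowledge no such description has been available for $k\ge2$. For $\beta=2$ there are determinantal formulae for wires [7] and for products of invariant transfer matrices, which Wang and Wolfs [8] have used to obtain the local statistics and variance of a wire. They do not apply with time-reversal symmetry, which is the case treated in Ref. [1].

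The present work obtains the large deviations for every $k$ and all three symmetry classes. It rests on three observations. First, a Coulomb gas description is restored if each additional cavity is represented by an auxiliary species of particles. Second, for equal leads these species can be integrated out with a controlled error, leaving an explicit pair interaction. Third, the resulting energy is diagonal in Fourier space, so that the non-Gaussian part of the distribution comes only from the positivity of the eigenvalue density.

The cavities are taken to be ideally ergodic, with independent scattering matrices from Dyson's circular ensemble of index $\beta$. The $k+1$ leads are ideal. Their channel numbers are listed in increasing order, $N_0\le N_1\le\dots\le N_k$, whatever their positions along the chain. The nonzero transmission eigenvalues are written as
$$T_a=\frac1{\cosh^2x_a}=\frac{1}{1+\lambda_a},\qquad a=1,\dots,N_0, \tag{1}$$
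and $g=\sum_aT_a$, with degenerate pairs counted once. The limit $N\to\infty$ is always taken at fixed $k$.

Section II collects the necessary properties of transfer matrices, and the Coulomb gas is derived in Sec. III. The large deviations of the eigenvalues are obtained in Sec. IV, and those of the conductance in Sec. V. Specific systems are considered in Sec. VI, and Sec. VII contains a discussion.

## II. The transfer matrix

We use matrices with real, complex or quaternion entries for $\beta=1,2,4$ respectively. A star denotes the conjugate transpose, and tr the real part of the trace. The determinant of a Hermitian matrix is the product of its real eigenvalues.

For $\epsilon=\pm1$, let $G_n^\epsilon$ be the group of $2n\times2n$ matrices $\mathcal M$ with
$$\mathcal M^*\Omega\mathcal M=\Omega,\qquad \Omega=\begin{pmatrix}0&1\\-\epsilon&0\end{pmatrix},$$
and let $K$ be its unitary subgroup. In a suitable basis, $G_n^+$ is the group of transfer matrices for $n$ channels [9,10], namely $Sp(2n,\mathbb R)$, $U(n,n)$ or $SO^*(4n)$. The groups $G_n^-$, which are $O(n,n)$, $U(n,n)$ and $Sp(n,n)$, will play an auxiliary role.

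The matrix $Q=\mathcal M^*\mathcal M$ is diagonalized by an element of $K$, and has eigenvalues $e^{\pm2x_a}$ with $x_a\ge0$. The radial part of the invariant measure is [11]
$$dm_n^\epsilon(x)=\prod_{a<b}|\lambda_a-\lambda_b|^\beta\prod_a(\sinh2x_a)^\alpha\,dx_a , \tag{2}$$
where $\alpha=1$ for $\epsilon=+$ and $\alpha=\beta-1$ for $\epsilon=-$.

Two properties of the circular ensembles are needed. The first is the polar decomposition [9]. A cavity between leads with $N_0\le N'$ channels acts as an $N_0$-channel conductor together with $N'-N_0$ totally reflected channels. The bases in which this holds are uniformly distributed, and the $x_a$ are independent of them, with distribution
$$dP\propto\prod_a(1+\lambda_a)^{-\nu}\,dm^+_{N_0},\qquad \nu=\tfrac\beta2(N_0+N'-1)+1. \tag{3}$$
The second property concerns closing some channels of a cavity with a unitary reflection matrix of the same symmetry class. The scattering matrix of the remaining channels again belongs to the circular ensemble, because it inherits the invariance which defines that ensemble.

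Now apply the polar decomposition to a cavity adjacent to the narrowest lead. The change of basis is absorbed in the next cavity, and the reflected channels close $N'-N_0$ of its channels. That cavity is therefore again attached to a lead of width $N_0$, and is independent of the first. Continuing in both directions reduces the chain to a product of $k$ independent elements of $G^+_{N_0}$, separated by independent uniform elements of $K$. The factors are distributed as in Eq. (3), with $N'=N_1,\dots,N_k$ in some order.

Such products are analyzed with the spherical functions
$$\Phi_z(x)=\int_KdU\,\Delta_{z-\rho}(U^*QU),\qquad \Delta_q(R)=\prod_{l=1}^n\left(\frac{\det R_l}{\det R_{l-1}}\right)^{q_l}. \tag{4}$$
Here $R_l$ is the upper left $l\times l$ block of $R$, and $\rho_l=\frac\beta2(n-l)+\frac\alpha2$. Clearly $\Phi_\rho=1$ and $\Phi_z(0)=1$. We use two standard facts [11]. The average of $\Phi_z$ for a product of the above type is the product of the averages. The averages for purely imaginary $z$ determine the distribution of the $x_a$.

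To evaluate these averages, write
$$Q=\begin{pmatrix}Y^{-1}&Y^{-1}X\\X^*Y^{-1}&Y+X^*Y^{-1}X\end{pmatrix},\qquad Y>0,\quad X^*=\epsilon X .$$
The invariant measure is $(\det Y)^{-\delta}\,dX\,d^\times Y$, where $d^\times Y$ is the invariant measure on positive matrices and $\delta=\alpha+\frac\beta2(n-1)$. Evaluating $\det(Q+c)$ once from the eigenvalues and once from the blocks, with $c=e^{2y}$, gives
$$\prod_a(1+\lambda_a+\sinh^2y)=\frac{\det(1+cY)\,\det[1+c^{-1}Y+X^*(1+cY)^{-1}X]}{4^n\det Y}. \tag{5}$$
We also need Gindikin's integrals [12],
$$\begin{aligned}\int d^\times Y\,\Delta_q(Y^{-1})\,e^{-\operatorname{tr}YR}&\propto\Delta_q(R)\prod_l\Gamma\big(-q_l-\tfrac\beta2(n-l)\big),\\ \int d^\times R\,\Delta_q(R)\,e^{-\operatorname{tr}R}&\propto\prod_l\Gamma\big(q_l-\tfrac\beta2(l-1)\big),\end{aligned}\tag{6}$$
which converge when the arguments have positive real parts.

These formulae yield the known transform of Berezin's kernel [13],
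$$\int dm_n^\epsilon\prod_a(1+\lambda_a)^{-\nu}\,\Phi_z\propto\prod_{l=1}^n\Gamma(A+z_l)\Gamma(A-z_l),\qquad A=\nu-\tfrac\beta2(n-1)-\tfrac\alpha2, \tag{7}$$
valid for $|\operatorname{Re}z_l|<A$. Indeed, invariance under $K$ allows $\Phi_z$ to be replaced by $\Delta_{z-\rho}(Y^{-1})$. Use Eq. (5) with $c=1$, and substitute $X=(1+Y)^{1/2}X'(1+Y)^{1/2}$. This separates Hua's integral $\int dX'\det(1+X'^*X')^{-\nu}$, which is finite for $A>0$ [14]. What remains is
$$\int d^\times Y\,\Delta_q(Y^{-1})\det(1+Y)^{\delta-2\nu},\qquad q_l=z_l-\rho_l-\nu+\delta. \tag{8}$$
Writing the determinant as $\int d^\times R\,(\det R)^{2\nu-\delta}e^{-\operatorname{tr}R(1+Y)}$, up to a constant, and applying both of Eqs. (6) gives Eq. (7).

The chain is thus characterized by
$$\langle\Phi_z\rangle\propto\prod_{j=1}^k\prod_{l=1}^{N_0}\Gamma(A_j+z_l)\Gamma(A_j-z_l),\qquad A_j=\tfrac\beta2N_j+\tfrac12 . \tag{9}$$
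Only known ingredients have been combined so far. The difficulty lies in inverting Eq. (9), since the $\Phi_z$ are not elementary functions.

## III. The Coulomb gas

### A. Raising the number of particles

For $n$ variables $x_a$ and $m>n$ variables $y_b$, define
$$\Theta(x,y)=\prod_{a,b}(1+\sinh^2x_a+\sinh^2y_b)^{-\beta/2}. \tag{10}$$
Let primes refer to the group $G_m^{-\epsilon}$, so that $\alpha+\alpha'=\beta$. We now show that
$$\int dm_n^\epsilon(x)\,\Theta(x,y)\,\Phi_z(x)\propto\prod_{l=1}^n\Gamma(A+z_l)\Gamma(A-z_l)\;\Phi'_{z'}(y) \tag{11}$$
for $|\operatorname{Re}z_l|<A$, where
$$A=\tfrac\beta2(m-n)+\tfrac{\alpha'}2,\qquad z'=\big(z_1,\dots,z_n,\;A-\tfrac\beta2,\;A-\beta,\;\dots,\;\tfrac{\alpha'}2\big).$$
The constant depends on neither $z$ nor $y$. The idea comes from Howe's dual pairs of groups [15], and related kernels are familiar in Calogero–Sutherland models [16].

For each $y_b$, the numerator of Eq. (5) raised to the power $-\beta/2$ is proportional to a Gaussian integral over two $n$-component vectors,
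$$\int d\phi_b\,d\psi_b\,\exp\big[-\phi_b^*(1+c_bY)\phi_b-\psi_b^*(1+c_b^{-1}Y)\psi_b+2i\operatorname{Re}\phi_b^*X\psi_b\big].$$
Let $w$ be the $2m\times n$ matrix whose rows are the $\phi_b^*$ followed by the $\psi_b^*$. With $\nu=\beta m/2$ and $Q'=\operatorname{diag}(e^{2y},e^{-2y})$,
$$\Theta\propto(\det Y)^\nu\int dw\,\exp\big[-\operatorname{tr}w^*w-\operatorname{tr}Yw^*Q'w+i\operatorname{tr}X^*w^*\Omega'w\big]. \tag{12}$$

Insert this in Eq. (11), and again replace $\Phi_z$ by $\Delta_{z-\rho}(Y^{-1})$. The $X$ integration produces a $\delta$ function of $w^*\Omega'w$. To justify this, note that for almost every $\phi$ the constraint is linear in $\psi$ and of full rank, so only the Fourier inversion of a Gaussian is involved. After the $\psi$ integration the integrand is positive for real $z$, and the remaining integrations may be interchanged.

By Eq. (6), the $Y$ integration gives $\Delta_q(w^*Q'w)$, with $q$ as in Eq. (8). The left side of Eq. (11) is therefore a function of $z$ times
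$$\int dw\,\delta(w^*\Omega'w)\,e^{-\operatorname{tr}w^*w}\,\Delta_q(w^*Q'w). \tag{13}$$

The weight here is invariant under $K'$, and is carried by matrices $w$ of rank $n$ whose columns span an isotropic subspace of $\Omega'$. Gram–Schmidt orthonormalization gives $w=U'w_0t$. Here $U'\in K'$, $t$ is upper triangular, and $w_0$ consists of the first $n$ columns of the unit matrix.

Since $\Delta_q(t^*Rt)=\Delta_q(t^*t)\Delta_q(R)$, averaging over $K'$ turns the last factor of Eq. (13) into $\Delta_q(w^*w)$ times a spherical function of $Q'$. Its exponents are $z'-\rho'=(q_1,\dots,q_n,0,\dots,0)$. As $\rho_l+\nu-\delta=\rho'_l$, this is the stated value of $z'$.

Finally, the prefactor is found by setting $y=0$, where the integral reduces to Eq. (7). This also establishes convergence, and completes the derivation of Eq. (11).

### B. The exact distribution

Assign to species $j$ the sign $\epsilon_j=(-1)^j$, the corresponding exponent $\alpha_j$, and a number of particles
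$$M_0=N_0,\qquad M_j=M_{j-1}+N_j+(1-\alpha_j)/\beta . \tag{14}$$
Thus $M_j=N_0+\dots+N_j$ for $\beta=2$, with $\lceil j/2\rceil$ added for $\beta=1$. The transmission eigenvalues of the chain are then distributed as the species $x^{(0)}$ in
$$dP\propto\prod_{j=0}^{k-1}\Theta\big(x^{(j)},x^{(j+1)}\big)\,dm^{\epsilon_j}_{M_j}\big(x^{(j)}\big), \tag{15}$$
with the $M_k$ particles of the last species fixed at $x^{(k)}=0$.

To see this, multiply Eq. (15) by $\Phi_z(x^{(0)})$ and integrate over one species after another using Eq. (11). By Eq. (14), the $j$th step has $A=A_j$. The parameters appended at an earlier step $i$ lie between $0$ and $A_i-\beta/2$, which is less than $A_j$ because the widths increase. They therefore contribute finite factors independent of $z$.

The original parameters satisfy $|\operatorname{Re}z_l|<A_1$ both for imaginary $z$ and for $z=\rho$. The latter choice shows that Eq. (15) is normalizable. The last spherical function is evaluated at the origin and equals one. The result is Eq. (9), which determines the distribution.

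Equation (15) is a Coulomb gas with a positive weight, in which like particles repel and adjacent species attract. For $k=1$ it reduces to Eq. (3). The same type of attraction appears in the Cauchy matrix model and in Kaneko's integrals [17].

For $\beta=4$, integer values of $M_j$ require half-integer $N_j$ for odd $j$. Equation (15) then holds for the product of transfer matrices defined by Eq. (3) with these values of $N'$. This will suffice below.

## IV. Large deviations of the eigenvalues

We now turn to leads with $N$ channels each. The estimates are simpler for a slightly wider chain, with $N_0=N$ and
$$M_j-M_{j-1}=N+4j .$$
This chain is treated first, and the extra channels are removed in subsection C. All $O(\cdot)$ estimates are uniform in the positions of the particles.

### A. Integration over the auxiliary species

Put $\theta=\pi\omega/2$. For $0\le h<\pi/2$ one has the standard integral
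$$\ell_h(x)\equiv\ln(\sinh^2x+\cos^2h)=2\int_0^\infty\frac{1-\cosh h\omega\,\cos\omega x}{\omega\sinh\theta}\,d\omega . \tag{16}$$
We write $\ell_*=\ln\sinh^2x$ for the limit $h\to\pi/2$.

Represent species $j$ by the even measure $n_j$ with mass $\frac12$ at each of the points $\pm x_a^{(j)}$, and let $f[n,n']=\iint f(x-x')\,dn\,dn'$. The identities
$$|\sinh^2x-\sinh^2y|=|\sinh(x-y)\sinh(x+y)|,\qquad 1+\sinh^2x+\sinh^2y=\cosh(x-y)\cosh(x+y)$$
make all interactions translation invariant. Apart from self-interactions, the pair terms involving auxiliary particles contribute $\exp(\frac\beta2W_{\pi/2})$ to Eq. (15), where
$$W_h=\sum_{j=1}^{k-1}\ell_h[n_j,n_j]-\sum_{j=0}^{k-1}\ell_0[n_j,n_{j+1}].$$

In terms of the Fourier transforms $\hat n_j(\omega)$, which are real,
$$W_h=2\int_0^\infty\frac{B_0(\hat n(0))-B_{h\omega}(\hat n(\omega))}{\omega\sinh\theta}\,d\omega,\qquad B_\tau(v)=\cosh\tau\sum_{j=1}^{k-1}v_j^2-\sum_{j=0}^{k-1}v_jv_{j+1}. \tag{17}$$
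For fixed $v_0$ and $v_k$, the form $B_\tau$ is minimal at
$$v_j=\frac{v_0\sinh(k-j)\tau+v_k\sinh j\tau}{\sinh k\tau},\qquad B_\tau^{\min}=-\frac{(v_0^2+v_k^2)\sinh(k-1)\tau+2v_0v_k\sinh\tau}{2\sinh k\tau}. \tag{18}$$
At $\tau=0$, with $v_0=N$ and $v_k=M_k$, the minimizer is $\bar M_j=M_j+e_j$, where $e_j=2j(k-j)$.

For measures with these masses $\bar M_j$, it follows that $W_h\le W_h^*$, where $W^*_h$ is obtained by inserting the minima in Eq. (17). At $h=\pi/2$ use
$$\frac{\sinh(k-1)\theta}{\sinh\theta\sinh k\theta}=\coth\theta-\coth k\theta$$
and compare with Eq. (16). This gives
$$W^*\equiv W^*_{\pi/2}=\tfrac12d[n_0,n_0]-M_k\sum_a\ell_0(x_a/k)+\text{const},\qquad d(x)=\ell_*(x/k)-\ell_*(x), \tag{19}$$
where $x_a=x_a^{(0)}$ and the constant does not depend on the $x_a$. We now bound the integral $Z(x)$ over the auxiliary species on both sides in terms of $W^*$.

For the upper bound choose $\cos h=1/N$, so that $\ell_h\ge\ell_*$ and $\ell_h\ge\ell_0-2\ln N$. The pair terms are then at most $W_h+O(N\ln N)$. The ratios of hyperbolic sines in Eq. (18) have derivatives $O(\min(\tau,1))$, and $|\hat n_0|\le N$. Hence $W_h^*=W^*+O(N)$.

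The masses are corrected by adding a charge $e_j$ at the origin to each $n_j$. This increases $W_h$ by
$$\sum_{j=1}^{k-1}\sum_a\big[2e_j\ell_h-(e_{j-1}+e_{j+1})\ell_0\big]\big(x_a^{(j)}\big)-e_1\sum_a\ell_0(x_a)+O(\ln N).$$
Since $2e_j-e_{j-1}-e_{j+1}=4$, the original measures satisfy
$$W_h\le W^*+e_1\sum_a\ell_0(x_a)-4\sum_{j=1}^{k-1}\sum_a\ell_0\big(x_a^{(j)}\big)+O(N\ln N).$$
Each auxiliary particle is left with the convergent integral $\int(\sinh2x)^\alpha(\cosh x)^{-4\beta}dx$. Therefore
$$\ln Z\le\tfrac\beta2\Big[W^*+e_1\sum_a\ell_0(x_a)\Big]+O(N\ln N). \tag{20}$$

For the lower bound we use Jensen's inequality. Draw the particles of species $j$ independently from the even density $p_j$ whose transform is $v_j/\bar M_j$. Here $v_j$ is given by Eq. (18) with $\tau=\theta$, $v_0=\hat n_0$ and $v_k=M_k$. This is a probability density, because
$$\frac{\sinh j\theta}{\sinh k\theta}=\int_{-\infty}^\infty\frac{dx}{\pi k}\,\frac{\sin(\pi j/k)\,\cos\omega x}{\cosh(2x/k)+\cos(\pi j/k)},\qquad 0<j<k. \tag{21}$$

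The same formula shows that $p_j=O(1)$, and that its first absolute moment is $O(1+N^{-1}\sum_ax_a)$. The mean interaction per pair obeys the latter bound too. If the numbers of ordered pairs were $\bar M_j\bar M_{j'}$, the pair terms would average exactly to $W^*$, and the true numbers differ from these by $O(N)$. The entropy and the mean of $\ln\sinh2|x|$ are bounded below by a constant per particle. Thus
$$\ln Z\ge\tfrac\beta2W^*-O\Big(N+\sum_ax_a\Big). \tag{22}$$

### B. The rate functional

It is convenient to return to the compact interval $0\le T\le1$. Put $\tilde T=\cosh^{-2}(x/k)$ and $V(T)=\ln(T/\tilde T^k)$, which is bounded and continuous, and define
$$\mathcal K(T,T')=-\tfrac12\ln|T-T'|-\tfrac12\ln|\tilde T-\tilde T'|+\tfrac12V(T)+\tfrac12V(T'). \tag{23}$$
Using $|\lambda-\lambda'|=|T-T'|/TT'$ and its analog for $\tilde T$, Eq. (19) gives
$$\sum_{a\ne b}\ln|\lambda_a-\lambda_b|+W^*=-\sum_{a\ne b}\mathcal K(T_a,T_b)+\sum_a\Big[\tfrac14d(2x_a)-(k+1)(2k+1)\ell_0(x_a/k)\Big]+\text{const}.$$

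Now $d\le0$, $\ell_0(x/k)=\ell_0(x)/k+O(1)$ and $e_1=2(k-1)$. The one-particle terms in the upper bound therefore total at most $-5\ell_0+O(1)$. They give a factor $T^{5\beta/2}$, which dominates the Jacobian $|d\lambda/dT|=T^{-2}$. The joint density of the transmission eigenvalues is consequently
$$P(T_1,\dots,T_N)\propto\exp\Big[-\tfrac\beta2\sum_{a\ne b}\mathcal K(T_a,T_b)+r\Big],\qquad -O\Big(N+\sum_a|\ln T_a|\Big)\le r\le O(N\ln N). \tag{24}$$

It follows that the empirical measure $\mu_N=N^{-1}\sum_a\delta_{T_a}$ obeys the large deviation principle
$$\operatorname{Prob}(\mu_N\approx\mu)\approx\exp\Big[-\tfrac\beta2N^2\big(\mathcal E[\mu]-\min\mathcal E\big)\Big],\qquad \mathcal E[\mu]=\iint\mathcal K\,d\mu\,d\mu . \tag{25}$$
As usual, this means an upper bound for weakly closed sets and a lower bound for open sets, with errors $o(N^2)$ in the exponent. The argument is that of Ben Arous and Guionnet [18], and runs as follows.

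For the upper bound, replace $\mathcal K$ by the continuous kernel $\min(\mathcal K,\Lambda)$. Its diagonal terms contribute only $N\Lambda$. Let $N\to\infty$ and then $\Lambda\to\infty$, using the compactness of the set of measures.

For the lower bound, first take $\mu$ to be *regular*, meaning that it has a bounded density with compact support in $(0,1)$. Draw the $T_a$ independently from $\mu$. Then $\mu_N$ lies in any given neighborhood of $\mu$ with probability tending to one, and $r\ge-O(N)$. Jensen's inequality, conditioned on this event, gives the bound.

Any $\mu$ of finite energy is a limit of regular measures with converging energies. To see this, restrict it to a compact subinterval, normalize, and smooth by convolution. The first two steps converge because $\mathcal K$ is bounded below and $\mu$ has no atoms. The last converges because $\mathcal K+\ln|T-T'|$ is continuous on $(0,1)^2$, while the logarithmic energy is lower semicontinuous and does not increase under convolution.

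Applying both bounds to the set of all measures fixes the normalization in Eq. (24), and gives Eq. (25).

### C. Equal leads

The chain with equal leads is obtained from the wider one by placing mirrors in a bounded number of channels. By the second property in Sec. II, its cavities have the correct distribution. The mirrors change the transmission matrix by a matrix of bounded rank. The number of eigenvalues above any given level therefore changes by $O(1)$ in every sample, and $\mu_N$ changes by $O(1/N)$. This proves Eq. (25) for equal leads when $\beta=1,2$.

For $\beta=4$ the wider chain has some half-integer widths. Denote its distribution by $P$, and let $P^+$ and $P^-$ refer to the physical chains with these widths rounded up and down. By Eq. (3), raising one width by $\frac12$ multiplies the distribution of that factor by $\prod_aT_a/\langle\prod_aT_a\rangle$. The numerator is at most one, and by Selberg's integral the denominator is at least $e^{-O(N\ln N)}$. Hence
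$$P^+\le e^{O(N\ln N)}P,\qquad P\le e^{O(N\ln N)}P^- .$$
The upper bound in Eq. (25) thus holds for $P^+$, and the lower bound for $P^-$. Both pass to equal leads by the mirror argument.

In the variables $x_a$, Eq. (25) says that on the scale $N^2$ the chain behaves as a gas with weight
$$\prod_{a<b}\Big|\big(\sinh^2x_a-\sinh^2x_b\big)\Big(\sinh^2\frac{x_a}k-\sinh^2\frac{x_b}k\Big)\Big|^{\beta/2}\prod_a\Big(\cosh\frac{x_a}k\Big)^{-\beta(k+1)N}. \tag{26}$$
This has the two-factor form studied by Muttalib and Borodin [19].

## V. Conductance fluctuations

Since $g/N=\int T\,d\mu_N$, Eq. (25) implies
$$\operatorname{Prob}(g\approx Nu)\approx e^{-\frac12\beta N^2I(u)},\qquad I(u)=\min\Big\{\mathcal E[\mu]-\min\mathcal E:\ \textstyle\int T\,d\mu=u\Big\}. \tag{27}$$
Below we put $L=k+1$ for the number of leads, and $\gamma=\pi/L$.

### A. The Gaussian range

Regard $\mu$ as an even probability density on the $x$ axis. Suppose that it is bounded and has a finite first moment, which includes all regular measures. Equation (16) may then be used up to $h=\pi/2$, and gives
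$$\mathcal E[\mu]=\int_0^\infty\frac{d\omega}\omega\left[\hat\mu^2(\coth\theta+\coth k\theta)+\frac{2L(1-\hat\mu)-1}{\sinh k\theta}-\frac1{\sinh\theta}\right].$$
Completing the square yields
$$\mathcal E[\mu]-\mathcal E[\mu_0]=\|\mu-\mu_0\|^2,\qquad \|f\|^2=\int_0^\infty\frac{d\omega}\omega\,\frac{\sinh L\theta}{\sinh\theta\,\sinh k\theta}\,\hat f^2, \tag{28}$$
where $\hat\mu_0=L\sinh\theta/\sinh L\theta$. By Eq. (21),
$$\mu_0(x)=\frac1\pi\,\frac{\sin\gamma}{\zeta+\cos\gamma},\qquad \zeta=\cosh\frac{2x}L . \tag{29}$$
This is the typical density of transmission eigenvalues, previously studied by circuit theory [4]. Equation (28) and the approximation by regular measures also show that $I(u)$ is convex.

Differentiating Eq. (16) twice at $h=0$ gives $T=\int_0^\infty\omega\cos\omega x\,d\omega/\sinh\theta$. It follows that $\int T\mu_0\,dx=1/L$, the classical conductance per channel. For $f$ of zero total mass, the same formula expresses $\int Tf\,dx$ as twice the scalar product of $f$ with a function $\chi$, in the norm (28). This function has zero total mass, and its transform is
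$$\hat\chi=\frac{\omega^2\sinh k\theta}{2\sinh L\theta}.$$
Its own contribution to the conductance is
$$\sigma^2\equiv\int T\chi\,dx=2\|\chi\|^2=\frac12\int_0^\infty\omega^3(\coth\theta-\coth L\theta)\,d\omega=\frac1{15}\Big(1-\frac1{L^4}\Big). \tag{30}$$

Define $\mu_t=\mu_0+t\chi$. For any real $t$,
$$\|\mu-\mu_0\|^2=t\Big(\int T\mu\,dx-\frac1L\Big)-\frac{\sigma^2t^2}2+\|\mu-\mu_t\|^2. \tag{31}$$
Choose $t=(u-1/L)/\sigma^2$, and approximate a general measure by regular ones. This gives
$$I(u)\ge\frac{(u-1/L)^2}{2\sigma^2}+D(t),\qquad D(t)=\inf_\mu\|\mu-\mu_t\|^2, \tag{32}$$
with the infimum taken over probability densities. If $\mu_t\ge0$, it is itself admissible in Eq. (27), and $I(u)$ equals the parabola.

It remains to find when $\mu_t$ is nonnegative. Inverting $\hat\chi$ by Eq. (21) gives
$$\mu_t=\mu_0\Big(1-\frac{tH}{L^3}\Big),\qquad H=\frac{2(\zeta+\cos\gamma)(\zeta^2+\zeta\cos\gamma-2)}{(\zeta-\cos\gamma)^3}. \tag{33}$$
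For $k=1$ this is $H=2-4T$, with extreme values $H_\pm=\pm2$.

For $k\ge2$, put $s=(\zeta+\cos\gamma)/(\zeta-\cos\gamma)$ and $b=\tan^2\gamma$. Then $s$ decreases from $\cot^2(\gamma/2)$ at $x=0$ to $1$ at $x=\infty$, and
$$H(s)=s\,[3s-1-b(s-1)^2].$$
This cubic has $H(1)=2$ and $H'(1)=5$, and it is negative at the other endpoint. It therefore rises to a single nondegenerate maximum $H_+$, and then falls to its minimum $H_-$ at $x=0$:
$$H_-=-\frac{\cos^2(\gamma/2)}{\sin^4(\gamma/2)},\qquad H_+=H(s_*),\qquad s_*=\frac{2b+3+\sqrt{b^2+9b+9}}{3b}. \tag{34}$$

Thus $\mu_t\ge0$ precisely when $t$ lies between $t_\pm=L^3/H_\pm$, and we arrive at the main result,
$$I(u)=\frac{15\,[u-1/(k+1)]^2}{2\,[1-(k+1)^{-4}]}\quad\text{for}\quad u_-\le u\le u_+,\qquad u_\pm=\frac1{k+1}\left[1+\frac{(k+1)^4-1}{15H_\pm}\right]. \tag{35}$$
It corresponds to a Gaussian distribution of $g$ with variance $2\sigma^2/\beta$. For $\beta=1$ this is the value obtained semiclassically in Ref. [1]. That value is now seen to govern deviations as large as the conductance itself.

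### B. The phase transitions

Outside the range (35), $\mu_t$ is negative on some interval. Let $f\ge0$ be a smooth even function supported where $\mu_t<0$. For every probability density $\mu$, Parseval's formula and the Schwarz inequality give
$$\Big(\int f\,|\mu_t|\,dx\Big)^2\le\Big(\int f\,(\mu-\mu_t)\,dx\Big)^2\le\frac{\|\mu-\mu_t\|^2}{2\pi^2}\int_0^\infty\omega\hat f^2\,d\omega . \tag{36}$$
Here we have used the fact that the weight in Eq. (28) is at least $2/\omega$. Hence $D(t)>0$, and $I(u)$ lies strictly above the parabola for all such $u$.

Now let $k\ge2$, and let $u$ lie a small distance $\eta$ outside the range. The critical density $\mu_{t_\pm}$ has a nondegenerate double zero at $x=\pm x_*$. For the lower transition $x_*=0$, and for the upper one $x_*$ corresponds to $s_*$. Near this point $\mu_t$ has a negative part with depth of order $\eta$ and width of order $\sqrt\eta$. Elsewhere it is positive, because $H$ is bounded.

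Take $f$ to consist of bumps of unit height on these negative parts. The last integral in Eq. (36) stays bounded as the bumps shrink, while the left side is of order $\eta^3$. This bounds $D(t)$ below by a multiple of $\eta^3$.

For the opposite bound, note that $\mu_t\ge c_1(x-x_*)^2-c_2\eta$ near $x_*$, with positive constants. Choose a smooth, even, compactly supported $F$ with $\int F=0$ and $F(y)\ge c_2-c_1y^2$. Add $\eta F((x-x_*)/\sqrt\eta)$ to $\mu_t$, together with its mirror image if $x_*\neq0$. The sum is a probability density, and by scaling the addition has squared norm $O(\eta^3)$.

The addition shifts $\int T\mu\,dx$ by $O(\eta^2)$. This is undone by an $O(\eta^2)$ multiple of a fixed smooth even function of zero mass, supported away from $\pm x_*$. Equations (31) and (32) then give
$$C_1\eta^3\le I(u)-\frac{(u-1/L)^2}{2\sigma^2}\le C_2\eta^3 \tag{37}$$
for small $\eta$, with $C_1,C_2>0$. Both transitions are therefore of third order, like that of Gross and Witten [20]. For $k=1$ this was found in Ref. [6].

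### C. The far tails

Since $V$ is bounded, $\mathcal E$ is equal, up to $O(1)$, to the average of the logarithmic energies of $T$ and $\tilde T$. Moreover, $\tilde T$ is comparable to $T^{1/k}$, and $d\tilde T/dT$ to $T^{1/k-1}$.

If $\int T\,d\mu=u$, the mean of $|T-T'|$ is at most $2u$, and that of $|\tilde T-\tilde T'|$ is $O(u^{1/k})$. Jensen's inequality then bounds the energy below. The uniform density on $[0,2u]$ attains this bound up to $O(1)$. Near $u=1$ the same argument applies to $1-T$ and $1-\tilde T$, which are comparable. The results are
$$I(u)=\frac{k+1}{2k}\ln\frac1u+O(1)\quad(u\to0),\qquad I(u)=\ln\frac1{1-u}+O(1)\quad(u\to1). \tag{38}$$
These trial densities also show that the convex function $I$ is finite, and hence continuous, on $(0,1)$.

## VI. Applications to specific systems

For a single cavity, $I(u)=8(u-\frac12)^2$ for $\frac14\le u\le\frac34$, and both coefficients in Eq. (38) equal one. These are the results of Ref. [6]. The densities (33) also coincide with those given there.

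For two cavities, $\sigma^2=16/243$, so that the variance for $\beta=1$ is the $(2/3)^5$ of Ref. [1]. One has $H_-=-12$ and $H_+=2+10\sqrt5/9$. In terms of the classical conductance $\bar g=N/(k+1)$, the Gaussian range is
$$\frac59\le\frac g{\bar g}\le\frac{30\sqrt5-43}{11}\approx2.19 .$$
In contrast to a single cavity, the range is strongly asymmetric. The upper transition also changes in character. For $k=1$ the density is first depleted at $T=0$, whereas for every $k\ge2$ it first vanishes at an interior point of the spectrum.

For long chains, $H_-\simeq-16L^4/\pi^4$ and $H_+\simeq4L^4/\pi^4$. The Gaussian range tends to
$$1-\frac{\pi^4}{240}\le\frac g{\bar g}\le1+\frac{\pi^4}{60}, \tag{39}$$
or approximately $0.594\le g/\bar g\le2.623$. The interior zero tends to $x_*=\pi/2$. At fixed $x_a$, the second factor in Eq. (26) becomes proportional to $|x_a^2-x_b^2|^{\beta/2}$, and the last one behaves as $\exp(-\beta Nx_a^2/2k)$. This is the form which Beenakker and Rejaei [7] derived for a metallic wire with $\beta=2$.

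## VII. Discussion

The variance of Ref. [1] has been extended to the large deviation function of the conductance, and the single-cavity analysis of Ref. [6] to chains of any fixed length. The underlying results are the exact distribution, Eq. (15), and the rate functional, Eq. (25). The latter applies equally to shot noise and to any other continuous function of the empirical measure.

The Gaussian form arises because the energy of the gas is quadratic in the density, and for equal leads the typical density fills the whole interval $0<T<1$. A small linear bias then merely displaces the minimum, until the density touches zero. Auxiliary species have been used before to rewrite the equilibrium problem of two-factor interactions [21]. In the chain they are present exactly at finite $N$, which is what permits the treatment of $\beta=1$ and $\beta=4$.

Some limitations should be noted. The asymptotic statements determine the logarithm of a probability up to $o(N^2)$. They do not resolve the weak localization shift of order unity, although it is contained in Eq. (15). Outside the Gaussian range, $I(u)$ is given by a convex minimization and obeys Eqs. (37) and (38), but no closed form has been found for $k\ge2$. The large deviations for unequal widths have not been worked out. Finally, Eq. (39) refers to the limit $k\to\infty$ taken after $N\to\infty$, and so does not describe chains longer than the localization length.
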